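\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KS}{\mathrm{KS}}
\newcommand{\ABV}{\mathrm{ABV}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\Lgen}{\Lambda^{\mathrm{gen}}_{C_\KS}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\Evs}{\mathsf{Evs}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\codim}{codim}

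\begin{document}

\title[The Kashiwara-Saito packet by Fourier transform]{The Kashiwara-Saito packet for $p$-adic $\GL_{16}$ by Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cunningham, Fiori and Kitt found an ABV-packet for $p$-adic $\GL_{16}$ with exactly two elements. They used computer algebra to determine the microlocal vanishing cycles, along the Kashiwara-Saito orbit, of all simple equivariant perverse sheaves on a quiver representation variety of type $A_5$. We give a short proof by hand of their theorem, including the identification of the local systems. A change of coordinates turns the vanishing cycles into a Fourier transform on a transverse slice. Restriction to diagonal matrices shows that only two simple local systems can occur, and one resolution identifies the two orbits that produce them.
\end{abstract}

\maketitle

\section{Introduction}

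\subsection{Background}
Let $F$ be a $p$-adic field. The Langlands parameters for $\GL_n(F)$ with a fixed infinitesimal parameter $\lambda$ are classified by the orbits of a group $H$ on a vector space $V$. Through the local Langlands correspondence, an irreducible representation $\pi$ with infinitesimal parameter $\lambda$ determines an orbit $C_\pi$, and hence a simple perverse sheaf $\IC(\one_{C_\pi})$ on $V$. Following Vogan \cite{Vogan}, the authors of \cite{CFMMX} attach to a parameter $\phi$ with orbit $C_\phi$ a microlocal vanishing cycles functor $\Evs_{C_\phi}$ and the packet
\begin{equation}\label{eq:packet}
\Pi^\ABV_\phi(\GL_n(F))=\{\pi \mid \Evs_{C_\phi}\IC(\one_{C_\pi})\neq 0\}.
\end{equation}
This packet is a singleton when $\phi$ is of Arthur type \cite{CR}. Cunningham, Fiori and Kitt \cite{CFK} showed that it need not be one in general, using a singularity found by Kashiwara and Saito \cite{KS}.

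\subsection{Main result}
We reprove the main theorem of \cite{CFK} in full. It concerns the two representations $\pi_\KS$ and $\pi_\psi$ of $\GL_{16}(F)$ recalled in Section~\ref{sec:reps}, with orbits $C_\KS$ and $C_\psi$. Theorem~\ref{thm:main} states that $\Evs_{C_\KS}\IC(\one_C)$ is the constant local system of rank one for $C=C_\KS$, is an explicit local system $\mathcal L$ of rank one and order two for $C=C_\psi$, and is zero for every other orbit. Thus
\[
\Pi^\ABV_{\phi_\KS}(\GL_{16}(F))=\{\pi_\KS,\pi_\psi\},
\]
where $\phi_\KS$ is the parameter of $\pi_\KS$.

\subsection{Geometry}
A transverse slice to $C_\KS$ is a space $N$ of quadruples of $2\times2$ matrices. The proof has three steps.
\begin{enumerate}
\item In suitable coordinates, the function whose vanishing cycles define $\Evs_{C_\KS}$ is exactly a perfect bilinear pairing. Hence $\Evs_{C_\KS}$ is restriction to $N$ followed by Fourier transform, with no twist.
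\item The cone $\overline C_\psi\cap N$ is resolved by a vector bundle over $(\PP^1)^4$. The annihilator of this bundle is generically the double cover of $N^*$ that chooses an eigenline of a $2\times 2$ matrix. This produces $\one$ and $\mathcal L$.
\item Restriction to diagonal matrices shows that no other simple local system can occur. Since the Fourier transform is an equivalence, neither of these two can occur for a second orbit.
\end{enumerate}

\subsection{Relation to earlier work}
To our knowledge, the only earlier proof of the whole theorem is that of \cite{CFK}. There a computer search through $1138$ orbits leaves six candidates besides $C_\KS$. These are treated with four resolutions and with Jacobian matrices in more than a hundred variables on $23$ charts, and the local systems are identified by two Hessian computations. Here step (1) replaces the Hessians, step (2) needs only one resolution, and step (3) treats all remaining orbits at once without listing them. We take the definitions from \cite{CFK}, along with the coordinates $(a,b,c,d)$ and the invariant $(ac)^{-1}bd$, but we assume none of its results.

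Kashiwara and Saito \cite[\S7]{KS} described the singularity by four matrices and proved that the conormal bundle of $C_\KS$ occurs in the characteristic cycle of $\IC(\one_{C_\psi})$. Braden \cite{Braden} explained this through the monodromy of Morse local systems, and Williamson \cite{Williamson} studied the same cone in connection with $2$-torsion. For its role in the theory of canonical bases see \cite{Leclerc,GLS,Baumann}, and for a comparison with real groups see \cite{BT}.

We claim no novelty for the resolution in step (2), and our use of its Fourier transform imitates the construction of Springer representations in \cite{HK,Brylinski}. The torus argument in step (3) is an elementary relative of the fixed point formula of \cite[Chapter 25]{ABV}, which is applied to $p$-adic $\GL_n$ in \cite{CR}. Droschl \cite{Droschl} has recently used torus localization to treat conormal bundles that contain an open orbit; the conormal bundle of $C_\KS$ contains none. The contribution of this paper lies in the coordinates of Lemma~\ref{lem:chart} and the argument of Section~\ref{ssec:others}.

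\section{The two representations and their orbits}\label{sec:reps}

\subsection{Langlands parameters}
Let $\pi_\KS$ and $\pi_\psi$ be the irreducible representations of $\GL_{16}(F)$ with Langlands parameters
\begin{align*}
\phi_\KS&=\left(|w|^{-3/2}\Sym^1\oplus\Sym^2\oplus\Sym^0\oplus|w|^{3/2}\Sym^1\right)^{\oplus2},\\
\phi_\psi&=\bigoplus_{s=\pm1/2}|w|^s\Sym^3\ \oplus\bigoplus_{s=\pm1/2,\,\pm3/2}|w|^s\Sym^1.
\end{align*}
The second comes from the Arthur parameter $\psi=(\Sym^3\boxtimes\Sym^1)\oplus(\Sym^1\boxtimes\Sym^3)$. The first is not of Arthur type, for the reason indicated in \cite[\S2.5]{CFK}. Namely, a summand $\chi\boxtimes\Sym^j\boxtimes\Sym^k$ of an Arthur parameter, with $\chi$ bounded, contributes $\bigoplus_{i=0}^k\chi|w|^{k/2-i}\Sym^j$. So a parameter of Arthur type containing $|w|^{3/2}\Sym^1$ must contain $|w|^{1/2}\Sym^1$, and $\phi_\KS$ does not. As Arthur packets for general linear groups are $L$-packets, $\pi_\psi$ is of Arthur type and $\pi_\KS$ is not.

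\subsection{The moduli space}
The two parameters have the same infinitesimal parameter $\lambda$. The Frobenius eigenspaces $E_0,\dots,E_4$ of $\lambda$ have dimensions $2,4,4,4,2$, and
\[
V=\prod_{i=1}^4\Hom(E_{i-1},E_i),\qquad V^*=\prod_{i=1}^4\Hom(E_i,E_{i-1}),\qquad H=\prod_{i=0}^4\GL(E_i).
\]
We have $\dim V=48$, and the pairing is $f(x,y)=\sum_i\tr(y_ix_i)$. An $H$-orbit in $V$ or $V^*$ is determined by the ranks of all composites of consecutive maps. Stabilizers are connected, being unit groups of endomorphism algebras.

The multisegments of $\phi_\KS$ and $\phi_\psi$ are
\[
2\big([0,1]+[1,3]+[2,2]+[3,4]\big)\quad\text{and}\quad [0,3]+[1,4]+[0,1]+[1,2]+[2,3]+[3,4].
\]
The rank of $x_i\cdots x_j$ on the corresponding orbit is the number of segments containing $[j-1,i]$. These ranks are listed in \eqref{eq:ranks} below.

\subsection{The slice}
Take four copies $W_1,\dots,W_4$ of $\CC^2$ and write
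\[
E_0=W_1,\quad E_1=W_1\oplus W_2,\quad E_2=W_2\oplus W_3,\quad E_3=W_2\oplus W_4,\quad E_4=W_4.
\]
This embeds $M=\prod_i\GL(W_i)$ in $H$. Let $N$ be the $16$-dimensional space of quadruples $n=(\alpha,\beta,\gamma,\delta)$ of linear maps
\[
W_1\xrightarrow{\ \alpha\ }W_2\xrightarrow{\ \gamma\ }W_4,\qquad W_1\xrightarrow{\ \beta\ }W_3\xrightarrow{\ \delta\ }W_4.
\]
We regard these maps as the four edges of a square with vertices $1,2,3,4$. Define an $M$-equivariant affine embedding $n\mapsto x(n)$ of $N$ in $V$ by
\[
x_1=\begin{pmatrix}1\\0\end{pmatrix},\quad
x_2=\begin{pmatrix}\alpha&1\\ \beta&0\end{pmatrix},\quad
x_3=\begin{pmatrix}1&0\\ \gamma&\delta\end{pmatrix},\quad
x_4=\begin{pmatrix}0&1\end{pmatrix}.
\]
The element $(1,s,s,s^2)\in M$ acts on $N$ as multiplication by $s\in\CC^\times$.

We have $x_3x_2=\sm{\alpha&1\\ \gamma\alpha+\delta\beta&\gamma}$, and block row and column operations give the last column of the following table.
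\begin{equation}\label{eq:ranks}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
\text{rank of}&\text{on }C_\KS&\text{on }C_\psi&\text{at }x(n)\\ \hline
x_1,\ x_4&2&2&2\\
x_2&2&3&2+\rk\beta\\
x_3&2&3&2+\rk\delta\\
x_2x_1&0&1&\rk\sm{\alpha\\ \beta}\\
x_3x_2&2&2&2+\rk(\delta\beta)\\
x_4x_3&0&1&\rk(\gamma\ \ \delta)\\
x_3x_2x_1&0&1&\rk\sm{\alpha\\ \delta\beta}\\
x_4x_3x_2&0&1&\rk(\delta\beta\ \ \gamma)\\
x_4x_3x_2x_1&0&0&\rk(\gamma\alpha+\delta\beta)
\end{array}
\end{equation}
For an orbit $C$ put $N_C=\{n\in N\mid x(n)\in C\}$. The table shows that $N_{C_\KS}=\{0\}$; we set $x_\KS=x(0)$. It also shows that $N_{C_\psi}$ consists of the quadruples of rank one maps with
\begin{equation}\label{eq:cone}
\ker\alpha=\ker\beta,\qquad \im\alpha=\ker\gamma,\qquad \im\beta=\ker\delta,\qquad \im\gamma=\im\delta.
\end{equation}

\section{Geometry of the conormal bundle}

\subsection{The conormal space}
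The dual space $N^*$ consists of quadruples $\eta=(a,b,c,d)$ of maps in the directions opposite to $\alpha,\beta,\gamma,\delta$, with pairing
\[
\langle n,\eta\rangle=\tr(a\alpha)+\tr(b\beta)+\tr(c\gamma)+\tr(d\delta).
\]
Define $y(\eta)\in V^*$ by
\[
y_1=\begin{pmatrix}0&a\end{pmatrix},\quad
y_2=\begin{pmatrix}a&b\\0&0\end{pmatrix},\quad
y_3=\begin{pmatrix}0&c\\0&d\end{pmatrix},\quad
y_4=\begin{pmatrix}c\\0\end{pmatrix}.
\]

\begin{lemma}\label{lem:slice}
The conormal space to $C_\KS$ at $x_\KS$ is $y(N^*)$. The map $H\times N\to V$, $(h,n)\mapsto h\cdot x(n)$, is smooth.
\end{lemma}

\begin{proof}
The conormal space at $x$ is given by $[x,y]=0$, that is,
\[
y_1x_1=0,\quad x_1y_1=y_2x_2,\quad x_2y_2=y_3x_3,\quad x_3y_3=y_4x_4,\quad x_4y_4=0.
\]
Take $x=x_\KS$. The first equation gives $y_1=(0\ \ a)$. The second says that the first block column of $y_2$ is $\sm{a\\0}$. The third then says that the second block row of $y_2$ and the first block column of $y_3$ vanish. The fourth says that $y_4=\sm{c\\0}$, where $c$ is the upper right block of $y_3$, and the fifth follows.

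Since $f(x(n)-x_\KS,y(\eta))=\langle n,\eta\rangle$ is a perfect pairing, $x(N)$ is transverse to $C_\KS$ at $x_\KS$. Thus $H\times N\to V$ is smooth along $H\times\{0\}$. Its smooth locus has the form $H\times N'$ with $N'$ open and $M$-stable. As $M$ contains the dilations of $N$, we get $N'=N$.
\end{proof}

\subsection{The generic part and its double cover}
Let $\Lambda_{C_\KS}$ be the conormal bundle of $C_\KS$. For $(x,y)\in\Lambda_{C_\KS}$ we have $E_2=\im x_2\oplus\ker x_3$; let $e$ be the projection onto the first summand. At $(x_\KS,y(\eta))$,
\[
y_2ey_3=\begin{pmatrix}0&ac\\0&0\end{pmatrix},\qquad y_2(1-e)y_3=\begin{pmatrix}0&bd\\0&0\end{pmatrix}.
\]
By equivariance, $y_2ey_3$ and $y_2(1-e)y_3$ induce maps $A,B:E_3/\ker x_4\to\im x_1$ at every point of $\Lambda_{C_\KS}$.

Let $\Lgen$ be the dense open $H$-stable subset on which $A$, $B$ and $A+B$ are invertible and $g=A^{-1}B$ has two distinct eigenvalues. Choosing an eigenvalue of $g$ defines an \'etale double cover $z$ of $\Lgen$. Define the rank one local system $\mathcal L$ by
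\[
z_*\one=\one\oplus\mathcal L.
\]
These are the open set, cover and local system of \cite[\S3.3 and Theorem 4.1]{CFK}. Note that $\tr g$ is a non-constant invariant function, so $\Lambda_{C_\KS}$ has no open $H$-orbit.

The fibre of $\Lgen$ over $x_\KS$ is
\[
\Omega=\left\{\eta\in N^*\ \middle|\ \begin{array}{l}a,\ b,\ c,\ d,\ ac+bd\text{ are invertible},\\ g=(ac)^{-1}bd\text{ has distinct eigenvalues}\end{array}\right\}.
\]
We write $z:\widetilde\Omega\to\Omega$ and $\mathcal L$ also for the restrictions to this fibre. Let $T\subset\GL_2$ be the diagonal torus, embedded diagonally in $M$, and put
\[
D=\{(1,\diag(t_1,t_2),1,1)\mid t_1\ne t_2,\ t_i\ne0,-1\}\subset\Omega.
\]

\begin{lemma}\label{lem:cover}
The map $M\times D\to\widetilde\Omega$, $(h,\eta)\mapsto(h\cdot\eta,t_1)$, induces an isomorphism $M/T\times D\cong\widetilde\Omega$. In particular $\widetilde\Omega$ is connected, and $\mathcal L$ has order two.
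\end{lemma}

\begin{proof}
Each point of $\Omega$ is $M$-conjugate to one with $a=c=d=1$. The subgroup preserving these three equations is the diagonal copy of $\GL_2$, which acts on $b=g$ by conjugation. So we can diagonalize $g$ with the chosen eigenvalue first, and the stabilizer of the result is $T$. The induced map is therefore a bijective morphism of smooth complex varieties, hence an isomorphism.
\end{proof}

\subsection{The pairing in coordinates}
Let $C^*_\KS\subset V^*$ be the dual orbit, that is, the orbit which meets the conormal space in a dense subset. Computing ranks at $y(\eta)$ for $\eta\in\Omega$ gives
\[
C^*_\KS=\{y\mid \rk y_i=2\text{ for all }i,\ \ \rk(y_2y_3)=2,\ \ y_1y_2=0,\ \ y_3y_4=0\}.
\]
Let $U=\Hom(W_1,W_2)\times\Hom(W_2,W_4)$, of dimension $8$. We denote points of $U$ by $(p,r)$ and points of $U^*$ by $(u,v)$.

\begin{lemma}\label{lem:chart}
The formulas
\[
y_1=(a-u)\begin{pmatrix}-p&1\end{pmatrix},\quad
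y_2=\begin{pmatrix}1\\p\end{pmatrix}\begin{pmatrix}a&b\end{pmatrix},\quad
y_3=\begin{pmatrix}c\\d\end{pmatrix}\begin{pmatrix}-r&1\end{pmatrix},\quad
y_4=\begin{pmatrix}1\\r\end{pmatrix}(c+v)
\]
identify the open subset of $U\times N^*\times U^*$ where $a-u$, $c+v$ and $ac+bd$ are invertible with an open subset of $C^*_\KS$. For $\eta\in\Omega$, the point $y(\eta)$ has coordinates $(0,\eta,0)$. In this chart
\begin{equation}\label{eq:pairing}
f(x(n),y)=\langle n,\eta\rangle+\tr(up)+\tr(vr).
\end{equation}
\end{lemma}

\begin{proof}
On $C^*_\KS$ we have planes $\ker y_1=\im y_2\subset W_1\oplus W_2$ and $\ker y_3=\im y_4\subset W_2\oplus W_4$. Consider the open set where they are the graphs of maps $p:W_1\to W_2$ and $r:W_2\to W_4$. There the $y_i$ factor uniquely as displayed, and the rank conditions amount to the invertibility of $a-u$, $c+v$ and $ac+bd$. Finally, \eqref{eq:pairing} is the sum of
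\begin{align*}
\tr(y_1x_1)&=\tr(up)-\tr(ap),&\tr(y_2x_2)&=\tr(a\alpha)+\tr(b\beta)+\tr(ap),\\
\tr(y_4x_4)&=\tr(vr)+\tr(cr),&\tr(y_3x_3)&=\tr(c\gamma)+\tr(d\delta)-\tr(cr).\qedhere
\end{align*}
\end{proof}

In particular $C^*_\KS$ has dimension $32$ and codimension $16$.

\subsection{The packet}

\begin{corollary}[Cunningham--Fiori--Kitt]
For every $p$-adic field $F$, the packet $\Pi^\ABV_{\phi_\KS}(\GL_{16}(F))$ consists of $\pi_\KS$ and $\pi_\psi$.
\end{corollary}

\begin{proof}
Combine the definition \eqref{eq:packet} with Theorem~\ref{thm:main} below.
\end{proof}

\section{The main geometric result}

We use constructible sheaves of complex vector spaces in the classical topology; the usual comparison theorems translate to the $\ell$-adic setting. All functors are derived. Let $\varphi_f=R\Phi_f[-1]$ be the perverse-exact vanishing cycles functor. The definition in \cite[\S7]{CFMMX} reads
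\begin{equation}\label{eq:Evs}
\Evs_{C_\KS}\mathcal F=\varphi_f\big(\mathcal F\boxtimes\one_{C^*_\KS}\big)\big|_{\Lgen}[-\codim C_\KS^*],
\end{equation}
where $f$ is restricted to $V\times C^*_\KS$. We do not assume in advance that this complex is a local system on the explicit open set $\Lgen$. Vanishing and rank are unchanged if one passes to another dense open subset on which it is a local system, so \eqref{eq:packet} does not depend on that choice.

\begin{theorem}[{\cite[Theorem 4.1]{CFK}}]\label{thm:main}
For every $H$-orbit $C$ in $V$,
\[
\Evs_{C_\KS}\IC(\one_C)\cong
\begin{cases}
\one&\text{if }C=C_\KS,\\
\mathcal L&\text{if }C=C_\psi,\\
0&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\subsection{Tools}
Call a constructible complex on a complex vector space $E$ \emph{conic} if its cohomology sheaves are locally constant on the orbits of dilation by $\CC^\times$. Its Fourier-Sato transform is the conic complex
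\[
K^\wedge=(\mathrm{pr}_{E^*})_*\,R\Gamma_{\{\mathrm{Re}\langle\,,\,\rangle\ge0\}}(K\boxtimes\one_{E^*})
\]
on $E^*$. We use the following standard properties; see \cite[\S3.7 and Proposition 10.3.18]{KSch} and \cite{Brylinski}.
\begin{itemize}
\item[(F1)] The functor $K\mapsto K^\wedge[\dim E]$ is an equivalence between conic perverse sheaves on $E$ and on $E^*$. It preserves equivariance under linear group actions.
\item[(F2)] We have $(K_1\boxtimes K_2)^\wedge\cong K_1^\wedge\boxtimes K_2^\wedge$. For a linear map $\varpi$ with transpose ${}^t\varpi$, we have $(\varpi_!K)^\wedge\cong({}^t\varpi)^*K^\wedge$.
\item[(F3)] Let $X$ be a smooth projective variety and $Y\subset X\times E$ a vector subbundle of rank $k$, with annihilator $Y^\perp\subset X\times E^*$. If $\rho$ and $\rho^\perp$ are their projections to $E$ and $E^*$, then $(\rho_!\one_Y)^\wedge\cong\rho^\perp_!\one_{Y^\perp}[-2k]$.
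\item[(F4)] We have $K^\wedge\cong\varphi_{\langle\,,\,\rangle}(K\boxtimes\one_{E^*})|_{\{0\}\times E^*}$.
\end{itemize}
For (F4), recall that $\varphi_f$ is the restriction of $R\Gamma_{\{\mathrm{Re}f\ge0\}}$ to $f^{-1}(0)$ \cite[Exercise VIII.13]{KSch}. For a complex that is conic under positive real dilations of a vector bundle, direct image to the base equals restriction to the zero section \cite[Proposition 3.7.5]{KSch}. Applying this to $E\times E^*\to E^*$ turns the definition of $K^\wedge$ into (F4).

We also use the decomposition theorem for semismall maps \cite[\S4.2]{dCM}, in the following form.
\begin{itemize}
\item[(S)] Let $\rho:Y\to Z$ be proper and surjective, with $Y$ smooth and connected. Suppose $Z$ is stratified by smooth connected varieties $Z_I$, over which $\rho$ is a fibre bundle with irreducible fibre $F_I$, and that $\dim Z_I+2\dim F_I\le\dim Y$. Then $\rho_!\one_Y[\dim Y]\cong\bigoplus_I\IC(\one_{Z_I})$, the sum being over the strata for which equality holds.
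\end{itemize}

\subsection{Reduction to the slice}
For an orbit $C$ define a complex on $N$ by
\[
K_C=\IC(\one_C)|_{x(N)}[-32].
\]
By Lemma~\ref{lem:slice}, $N_C$ is smooth and $K_C=\IC(\one_{N_C})$, since smooth pullback commutes with intermediate extension up to shift. Thus $K_C$ is a semisimple perverse sheaf, with one simple summand for each component of $N_C$. The sets $N_C$ are disjoint, so
\begin{equation}\label{eq:disjoint}
K_C\text{ and }K_{C'}\text{ have no common simple summand if }C\ne C'.
\end{equation}
Each $K_C$ is $M$-equivariant, and hence conic.

\begin{proposition}\label{prop:fourier}
Define $\mu:H\times\Omega\to\Lgen$ by $\mu(h,\eta)=h\cdot(x_\KS,y(\eta))$. Then
\[
\mu^*\Evs_{C_\KS}\IC(\one_C)\cong\one_H\boxtimes K_C^\wedge|_\Omega.
\]
\end{proposition}

\begin{proof}
The map
\[
H\times N\times C^*_\KS\to V\times C^*_\KS,\qquad(h,n,y)\mapsto(h\cdot x(n),h\cdot y),
\]
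is smooth by Lemma~\ref{lem:slice}. It pulls $f$ back to $f(x(n),y)$, and $\IC(\one_C)\boxtimes\one$ back to $\one_H\boxtimes K_C[32]\boxtimes\one$. Vanishing cycles commute with smooth pullback. It therefore suffices to compute $\varphi_f(K_C[32]\boxtimes\one)$ on $N\times C^*_\KS$, along $\{0\}\times y(\Omega)$.

By Lemma~\ref{lem:chart}, a neighbourhood of this locus is an open subset of
\[
(N\times U)\times(N^*\times U^*).
\]
On it $f$ is the canonical pairing and the complex is $(K_C[32]\boxtimes\one_U)\boxtimes\one$. By (F4), (F2) and (F3), the vanishing cycles along $\{0\}\times(N^*\times U^*)$ are
\[
(K_C[32]\boxtimes\one_U)^\wedge\cong K_C^\wedge[32]\boxtimes\one_{\{0\}}[-16].
\]
Restricting to $\Omega\times\{0\}$ and applying the shift $[-16]$ in \eqref{eq:Evs} gives $K_C^\wedge|_\Omega$.
\end{proof}

The map $\mu$ is a principal bundle for the connected group $Z_H(x_\KS)$. So $\mu^*$ detects local systems and is fully faithful on them. Also $\mu^*\mathcal L\cong\one_H\boxtimes\mathcal L|_\Omega$, and equivariant structures on local systems are unique because $H$ is connected. To prove Theorem~\ref{thm:main}, it now suffices to show that $K_C^\wedge|_\Omega$ is $\one$, $\mathcal L$ or $0$ in the three respective cases.

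\subsection{The orbits $C_\KS$ and $C_\psi$}

\begin{proposition}\label{prop:two}
The perverse sheaves $K_{C_\KS}$ and $K_{C_\psi}$ are simple, and
\[
K_{C_\KS}^\wedge|_\Omega\cong\one,\qquad K_{C_\psi}^\wedge|_\Omega\cong\mathcal L.
\]
\end{proposition}

\begin{proof}
We have $K_{C_\KS}=\one_{\{0\}}$, whose transform is $\one_{N^*}$.

Let $X=\prod_i\PP(W_i)$, with points $\ell=(\ell_1,\dots,\ell_4)$. Let $Y\subset X\times N$ consist of the pairs $(\ell,n)$ such that each of the four maps $W_i\to W_j$ in $n$ kills $\ell_i$ and has image in $\ell_j$. This is a sum of four line bundles on $X$, so $\dim Y=8$. Let $\rho:Y\to N$ be the projection.

For a set $I$ of edges of the square, let $Z_I\subset\rho(Y)$ be the locus where exactly the maps in $I$ are nonzero. Let $v(I)$ be the number of vertices on these edges. A nonzero map determines the lines at both of its ends, and the lines at the remaining vertices are arbitrary. Hence $Z_I$ is a $(\CC^\times)^{|I|}$-bundle over $(\PP^1)^{v(I)}$, and $\rho$ is a trivial bundle over $Z_I$ with fibre $F_I=(\PP^1)^{4-v(I)}$. Therefore
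\[
\dim Z_I+2\dim F_I=8-(v(I)-|I|).
\]
A proper nonempty set of edges of a square is a forest, so it has $v(I)>|I|$. For the empty set and the full set we have $v(I)=|I|$. Their strata are $\{0\}$ and, by \eqref{eq:cone}, $N_{C_\psi}$. In particular $N_{C_\psi}$ is connected, so $K_{C_\psi}$ is simple. Now (S) gives
\begin{equation}\label{eq:decomp}
\rho_!\one_Y[8]\cong K_{C_\KS}\oplus K_{C_\psi}.
\end{equation}

A map $W_j\to W_i$ is orthogonal to $\Hom(W_i/\ell_i,\ell_j)$ exactly when it carries $\ell_j$ into $\ell_i$. So
\[
Y^\perp=\{(\ell,\eta)\mid a\ell_2\subset\ell_1,\ \ b\ell_3\subset\ell_1,\ \ c\ell_4\subset\ell_2,\ \ d\ell_4\subset\ell_3\}.
\]
For $\eta\in\Omega$ these conditions say that $\ell_2=c\ell_4$, $\ell_3=d\ell_4$ and $\ell_1=ac\,\ell_4=bd\,\ell_4$. A point of the fibre over $\eta$ is thus the same as an eigenline $\ell_4$ of $(ac)^{-1}bd$. Hence $Y^\perp|_\Omega$ is the double cover $\widetilde\Omega$. Applying (F3) to \eqref{eq:decomp} yields
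\[
\one\oplus K_{C_\psi}^\wedge|_\Omega\cong z_*\one=\one\oplus\mathcal L,
\]
and so $K_{C_\psi}^\wedge|_\Omega\cong\mathcal L$.
\end{proof}

\subsection{All other orbits}\label{ssec:others}
Square brackets around a complex denote its class in a Grothendieck group of constructible complexes. On vector spaces we use the Grothendieck group of conic complexes.

\begin{lemma}\label{lem:diagonal}
For every orbit $C$, the class $[K_C^\wedge|_D]$ is an integer multiple of $[\one_D]$.
\end{lemma}

\begin{proof}
Write $K=K_C$. Let $N^0=\CC^4\times\CC^4\subset N$ be the space of quadruples of diagonal matrices, and let $\varpi:N\to N^0$ take diagonal parts. The transpose of $\varpi$ is the inclusion of the diagonal quadruples in $N^*$, and these contain $D$. By (F2),
\begin{equation}\label{eq:restrict}
K^\wedge|_D\cong(\varpi_!K)^\wedge|_D.
\end{equation}

\emph{Step 1: $[\varpi_!K]=[K|_{N^0}]$.} Let $s\in\CC^\times$ act through $\diag(s,1)\in T\subset M$. The map $\varpi$ is invariant, and the eight off-diagonal coordinates $\xi_1,\dots,\xi_8$ on $N$ have weights $\pm1$. Partition $N\setminus N^0$ into the sets
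\[
N_j=\{\xi_1=\dots=\xi_{j-1}=0,\ \xi_j\ne0\}.
\]
The action identifies $N_j$ with $\CC^\times\times N_j'$, where $N'_j=N_j\cap\{\xi_j=1\}$. Under this identification $K|_{N_j}\cong\one\boxtimes K|_{N'_j}$. Hence
\[
\varpi_!(K|_{N_j})\cong R\Gamma_c(\CC^\times,\one)\otimes\varpi_!(K|_{N'_j}).
\]
This has class zero, because $\CC^\times$ has Euler characteristic zero. Only $N^0$ contributes.

\emph{Step 2: the class $[K|_{N^0}]$.} Partition $\CC^4$ according to which of the five polynomials
\[
\alpha,\quad\beta,\quad\gamma,\quad\delta,\quad\gamma\alpha+\delta\beta
\]
vanish. The rank of a block diagonal matrix is the sum of the ranks of its blocks. So \eqref{eq:ranks} shows that each product of two pieces lies in a single $N_{C'}$. The cohomology sheaves of $\IC(\one_C)$ are constant on each $C'$, since stabilizers are connected. Hence those of $K$ are constant on each such product.

The common zero set of some of the five polynomials is either the quadric $Q=\{\gamma\alpha+\delta\beta=0\}$ or a union of coordinate subspaces. By inclusion-exclusion, $[K|_{N^0}]$ is therefore an integer combination of classes $[\one_{B_1}\boxtimes\one_{B_2}]$, where each $B_i$ is $Q$ or a coordinate subspace.

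\emph{Step 3: the transforms.} Let $\Omega_1=\{abcd(ac+bd)\ne0\}\subset(\CC^4)^*$, so that $D\subset\Omega_1\times\Omega_1$. By \eqref{eq:restrict}, Steps 1 and 2, and (F2), it remains to show that $[\one_B^\wedge|_{\Omega_1}]$ is a multiple of $[\one]$ for each such $B$.

If $B$ is a coordinate subspace, then $\one_B^\wedge$ is a shift of $\one_{B^\perp}$. Its restriction to $\Omega_1$ is $\one$ if $B=0$, and is zero otherwise.

For $B=Q$, consider the vector bundle
\[
Y_1=\{(\alpha,\beta)\in\ell,\ (\gamma,\delta)\in\ell^\perp\}\subset\PP^1\times\CC^4,
\]
where $\ell^\perp$ is taken for the dot product on $\CC^2$. Its projection $\rho_1$ to $Q$ is an isomorphism away from $0$ and has fibre $\PP^1$ over $0$. Thus $[\rho_{1!}\one]=[\one_Q]+[\one_{\{0\}}]$. The annihilator $\{(a,b)\in\ell^\perp,\ (c,d)\in\ell\}$ lies over $ac+bd=0$, so (F3) gives $(\rho_{1!}\one)^\wedge|_{\Omega_1}=0$. Hence $[\one_Q^\wedge|_{\Omega_1}]=-[\one]$.
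\end{proof}

\begin{proposition}\label{prop:others}
If $K_C^\wedge|_\Omega\ne0$, then $C=C_\KS$ or $C=C_\psi$.
\end{proposition}

\begin{proof}
Put $\mathcal E=K_C^\wedge|_\Omega$. By (F1), $\mathcal E[16]$ is an $M$-equivariant perverse sheaf. By Lemma~\ref{lem:cover}, the action map $\sigma:M\times D\to\Omega$ is a principal $T$-bundle over $\widetilde\Omega$ followed by $z$. So $\sigma$ is smooth and surjective, and $\sigma^*\mathcal E[18]$ is a nonzero perverse sheaf.

Equivariance gives $\sigma^*\mathcal E\cong\one_M\boxtimes\mathcal E|_D$. By Lemma~\ref{lem:diagonal}, the class of this complex is a multiple of $[\one]$. The simple perverse sheaves form a basis of the Grothendieck group, so every composition factor of $\sigma^*\mathcal E[18]$ is $\one[18]$. Consequently $\sigma^*\mathcal E$ is a local system with a nonzero global section.

It follows that $\mathcal E$ is a local system. Since $T$ is connected, the section descends to a section of $z^*\mathcal E$. By adjunction,
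\[
\Hom(\one\oplus\mathcal L,\mathcal E)=\Hom(z_!\one,\mathcal E)=\Hom(\one,z^*\mathcal E)\ne0.
\]
By Proposition~\ref{prop:two}, $\mathcal E$ therefore contains $K_{C'}^\wedge|_\Omega$ for some $C'\in\{C_\KS,C_\psi\}$.

By (F1), $K_C^\wedge[16]$ is semisimple and $K_{C'}^\wedge[16]$ is simple. The restriction of a simple perverse sheaf to an open set is zero or simple, and in the latter case it determines the sheaf. Hence $K_{C'}^\wedge$ is a summand of $K_C^\wedge$. By (F1) again, $K_{C'}$ is a summand of $K_C$, and \eqref{eq:disjoint} gives $C=C'$.
\end{proof}

Propositions~\ref{prop:fourier}, \ref{prop:two} and \ref{prop:others} together prove Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{CFMMX}

\bibitem[ABV]{ABV} J. Adams, D. Barbasch and D. Vogan, \emph{The Langlands classification and irreducible characters for real reductive groups}, Progr. Math. 104, Birkh\"auser, 1992.

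\bibitem[BT]{BT} L. Barchini and P. Trapa, \emph{Relating real and $p$-adic Kazhdan-Lusztig polynomials}, arXiv:2402.17956.

\bibitem[Bau]{Baumann} P. Baumann, \emph{The canonical basis and the quantum Frobenius morphism}, arXiv:1201.0303.

\bibitem[Bra]{Braden} T. Braden, \emph{On the reducibility of characteristic varieties}, Proc. Amer. Math. Soc. 130 (2002); arXiv:math/9907182.

\bibitem[Bry]{Brylinski} J.-L. Brylinski, \emph{Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques}, Ast\'erisque 140--141 (1986), 3--134.

\bibitem[CFK]{CFK} C. Cunningham, A. Fiori and N. Kitt, \emph{Appearance of the Kashiwara-Saito singularity in the representation theory of $p$-adic $\GL_{16}$}, Pacific J. Math. 321, 239--282; arXiv:2103.04538. Numbering follows the arXiv version.

\bibitem[CFMMX]{CFMMX} C. Cunningham, A. Fiori, A. Moussaoui, J. Mracek and B. Xu, \emph{Arthur packets for $p$-adic groups by way of microlocal vanishing cycles of perverse sheaves, with examples}, Mem. Amer. Math. Soc. 276 (2022).

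\bibitem[CR]{CR} C. Cunningham and M. Ray, \emph{Proof of Vogan's conjecture on Arthur packets for $\GL_n$ over $p$-adic fields}, arXiv:2302.10300.

\bibitem[dCM]{dCM} M. A. de Cataldo and L. Migliorini, \emph{The decomposition theorem, perverse sheaves and the topology of algebraic maps}, Bull. Amer. Math. Soc. 46 (2009), 535--633.

\bibitem[Dro]{Droschl} J. Droschl, \emph{Socle formulas and pole orders in type A via vanishing cycles}, arXiv:2612.02107.

\bibitem[GLS]{GLS} C. Geiss, B. Leclerc and J. Schr\"oer, \emph{Semicanonical bases and preprojective algebras}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 193--253.

\bibitem[HK]{HK} R. Hotta and M. Kashiwara, \emph{The invariant holonomic system on a semisimple Lie algebra}, Invent. Math. 75 (1984), 327--358.

\bibitem[KS]{KS} M. Kashiwara and Y. Saito, \emph{Geometric construction of crystal bases}, Duke Math. J. 89 (1997), 9--36.

\bibitem[KSch]{KSch} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Grundlehren Math. Wiss. 292, Springer, 1990.

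\bibitem[Lec]{Leclerc} B. Leclerc, \emph{Imaginary vectors in the dual canonical basis of $U_q(\mathfrak n)$}, Transform. Groups 8 (2003), 95--104.

\bibitem[Vog]{Vogan} D. Vogan, \emph{The local Langlands conjecture}, in Representation theory of groups and algebras, Contemp. Math. 145 (1993), 305--379.

\bibitem[Wil]{Williamson} G. Williamson, \emph{On an analogue of the James conjecture}, Represent. Theory 18 (2014); arXiv:1212.0794.

\end{thebibliography}

\end{document}
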